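# The list packing number is not asymptotic to the list chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie, Cames van Batenburg, Davies and Kang asked whether the list packing number satisfies $\chi^\star_\ell(G)\le(1+o(1))\chi_\ell(G)$. We show that it does not. For every $n\ge4$ there are graphs of arbitrarily large girth with $\chi_\ell=n$ and $\chi^\star_\ell>7n/6$. For $n\ge10$ there are bipartite examples with $\chi^\star_\ell>11n/10$. It had been posed as an open problem whether $\chi^\star_\ell-\chi_\ell$ can exceed $1$.

## 1. Introduction

Let $L$ assign a list of $k$ colours to each vertex of a finite graph $G$. An *$L$-packing* is a sequence of $k$ proper $L$-colourings that together use every colour of $L(v)$ exactly once at each vertex $v$. The graph is *$k$-packable* if every such $L$ has a packing. The *list packing number* $\chi^\star_\ell(G)$ is the least such $k$, and it is at least the list chromatic number $\chi_\ell(G)$.

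A $k$-packable graph is $(k+1)$-packable: remove one colouring and pack the remaining lists. So a graph that is not $k$-packable has $\chi^\star_\ell>k$.

### Previous results

List packing was suggested by Alon, Fellows and Hare [1] and first studied systematically by Cambie, Cames van Batenburg, Davies and Kang [3]. Their List Packing Conjecture states that $\chi^\star_\ell\le C\chi_\ell$ for an absolute constant $C$. It is still listed as open in [5]. Directly after the conjecture, they propose an asymptotically stronger variant and ask for a resolution of either statement.

**Question A** [3]. For every $\varepsilon>0$, is there $\chi_0$ such that $\chi^\star_\ell(G)\le(1+\varepsilon)\chi_\ell(G)$ whenever $\chi_\ell(G)\ge\chi_0$?

A much weaker separation was also open. It is raised in [4] and is Cambie's Problem 2.1 in [2].

**Question B.** Is there a graph with $\chi^\star_\ell(G)>\chi_\ell(G)+1$?

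Every $d$-degenerate graph has $\chi_\ell\le d+1$. It is proved in [3] that such graphs have $\chi^\star_\ell\le2d$, and that for $d\ge2$ some have $\chi^\star_\ell\ge d+2$. To my knowledge this was the best lower bound for degenerate graphs, and $1$ was the largest known value of $\chi^\star_\ell-\chi_\ell$.

In *correspondence colouring*, each edge forbids an arbitrary matching between the lists of its ends. In that setting the packing bound $2d$ is attained [3]. This does not transfer to lists, where an edge can forbid only equal colours.

### New results

Write $\chi_c$ for the correspondence chromatic number. The *fractional list packing number* $\chi^\bullet_\ell$ [4] is the least $k$ such that every $k$-list assignment has a random proper colouring that is uniformly distributed on each list. Its correspondence version is $\chi^\bullet_c$. Both $\chi_c$ and $\chi^\bullet_\ell$ lie between $\chi_\ell$ and $\chi^\bullet_c$.

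**Theorem 1.** For all $n\ge4$ and all $g$, there is an $(n-1)$-degenerate, $3$-colourable graph $G$ of girth at least $g$ such that
$$\chi_\ell(G)=\chi_c(G)=\chi^\bullet_\ell(G)=\chi^\bullet_c(G)=n$$
and
$$\chi^\star_\ell(G)\ \ge\ n+1+\max\{1,\lfloor n/6\rfloor\}\ >\ \tfrac76\,n .$$

**Theorem 2.** For all $n\ge10$ and all $g$, there is an $(n-1)$-degenerate bipartite graph $G$ of girth at least $g$ for which the same four parameters equal $n$, and
$$\chi^\star_\ell(G)\ \ge\ n+1+\lfloor n/10\rfloor\ >\ \tfrac{11}{10}\,n .$$

These theorems have the following consequences.

* The answer to Question A is no, even for bipartite graphs of large girth. It remains no if $\chi_\ell$ is replaced by $\chi_c$, $\chi^\bullet_\ell$ or $\chi^\bullet_c$.
* The answer to Question B is yes for every value $\chi_\ell\ge4$, and the gap is unbounded.
* The lower bound $d+2$ for $d$-degenerate graphs improves for every $d\ge3$, and its leading constant rises from $1$ to $7/6$.
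* The maximum list packing number of a $3$-degenerate graph is exactly $6$.

The List Packing Conjecture with an unspecified constant is not decided here.

### Method

Our construction shares its use of blocking gadgets with that of Ma, Xu and Zhu [9], who extended a construction of Král' and Sgall [8] to defective choosability. They build a graph in stages, attaching a gadget to every relevant subset of the previous stage. With a large enough palette, the stages force a rigid colour pattern somewhere, and a final gadget blocks that pattern. Control of the degrees into earlier stages keeps the graph colourable in the weaker sense.

For packings, the rigid pattern is a linear order, and a large palette forces it through Ramsey's theorem. This use of Ramsey's theorem goes back to Yao [11]. Our graph has three stages.

1. Many vertices must distribute their colours among the $k$ colourings in increasing order.
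2. These force other vertices to use an order resembling a cyclic shift.
3. The two orders together leave some vertex with no admissible ordering of its list.

### Notation

Intervals consist of integers, and $[k]=\{1,\dots,k\}$. Throughout,
$$n\ge4,\qquad h\ge1,\qquad d=n-1,\qquad k=n+h .$$

A graph is *layered* if its vertices are partitioned into independent sets $V_0,V_1,V_2$ so that each vertex has at most $d$ neighbours in lower layers. These neighbours are its *parents*. A layered graph is $d$-degenerate and $3$-colourable. It is bipartite if there are no edges between $V_0$ and $V_2$.

## 2. From packings to permutations

Colours are integers. A *word* is an injective map $w:[k]\to\mathbb Z$. If its image is $\{s_1<\dots<s_k\}$, its *pattern* is the permutation $\pi$ with $w(i)=s_{\pi(i)}$. A word is determined by its image and its pattern.

An $L$-packing is the same as a choice of a word $w_v$ with image $L(v)$ for each vertex $v$, such that
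$$w_u(i)\ne w_v(i)\quad\text{for every edge }uv\text{ and every }i\in[k].$$

Call $(i,c)\in[k]^2$ a *cell*, in row $i$ and column $c$. For a permutation $\pi$ of $[k]$, a *$\pi$-chain* is a set of cells in distinct rows and distinct columns, any two of which satisfy
$$c<c'\iff\pi(i)<\pi(i').$$
A subset of a $\pi$-chain is a $\pi$-chain. A permutation $\rho$ *avoids* a set of cells if that set contains no cell $(i,\rho(i))$.

**Definition.** A set $\Pi$ of permutations is *blocking* if there are $R,C\subseteq[k]$ with $|R|+|C|>k$ such that $R\times C$ is covered by at most $d$ sets, each a $\pi$-chain for some $\pi\in\Pi$.

No permutation avoids such a rectangle, since it would map $R$ injectively into the smaller set $[k]\setminus C$.

**Definition.** Let $0\le p\le n$ and $q=n-p$. A permutation $\tau$ of $[k]$ is a *$p$-shift* if, for every $i$,
$$\tau(i)\ge i+p\quad\text{or}\quad\tau(i)\le i-q .$$
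A *shift system* is a sequence $(\tau_0,\dots,\tau_n)$ in which each $\tau_p$ is a $p$-shift.

Equivalently, a $p$-shift avoids the diagonals $\{(i,c):c-i=j\}$ with $-q<j<p$. There are $p+q-1=d$ of these diagonals, and each is an $\mathrm{id}$-chain.

**Proposition 3.**

(a) Suppose $\{\mathrm{id},\tau_0,\dots,\tau_n\}$ is blocking for every shift system. Then there is a layered graph that is neither $k$-packable nor $d$-choosable.

(b) If $\{\tau_0,\dots,\tau_n\}$ is blocking for every shift system, then there is such a graph with no edges between $V_0$ and $V_2$.

*Proof.* Call $S\subseteq P\subseteq\mathbb Z$ *spaced in $P$* if $P$ has at least $k$ elements below $\min S$, at least $k$ above $\max S$, and at least $k$ strictly between any two elements of $S$. Nonempty subsets of spaced sets are spaced. A set of size $(k+1)t+k$ has a spaced subset of size $t$.

By Ramsey's theorem, choose $t$ so that every colouring of the $k$-subsets of a $t$-set with $(k!)^{n+1}$ colours has a homogeneous set of size $(k+1)k+k$. Then choose $N$ so that every colouring of the $k$-subsets of $[N]$ with $k!$ colours has a homogeneous set of size $(k+1)t+k$. Also require $\binom Nk\ge d^d$.

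Define a layered graph $F$ with lists as follows, where $S$ ranges over the $k$-subsets of $[N]$.

* $V_0$ has one vertex with list $S$ for each $S$.
* $V_1$ has one vertex with list $S$ and parent set $U$, for each $S$ and each $U\subseteq V_0$ with $|U|\le d$.
* $V_2$ is defined like $V_1$, using $U\subseteq V_0\cup V_1$ in case (a) and $U\subseteq V_1$ in case (b).

The graph $F$ contains $K_{d,d^d}$, which is not $d$-choosable: give the small side disjoint lists and the large side all their transversals. It remains to show that the lists above have no packing. Suppose $(w_v)$ is one.

**Claim.** Let $W\subseteq V(F)$ and $P\subseteq[N]$. Suppose every $k$-subset of $P$ is the list of a vertex of $W$ whose word has pattern $\pi$. Let $S=\{s_1<\dots<s_k\}$ be spaced in $P$, and let $M$ be a $\pi$-chain. Then there is $u\in W$ such that every neighbour of $u$ with list $S$ has a pattern avoiding $M$.

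To prove this, prescribe $w(i)=s_c$ for $(i,c)\in M$. The prescribed values increase with $\pi(i)$. Since $S$ is spaced, the remaining values can be chosen from the gaps in $P$ so that $w$ is a word with pattern $\pi$. By hypothesis, $w=w_u$ for some $u\in W$. If a neighbour $v$ has list $S$ and pattern $\rho$, then $s_{\rho(i)}=w_v(i)\ne w_u(i)=s_c$ for all $(i,c)\in M$. This proves the claim.

*Stage 1.* Colour each $k$-subset of $[N]$ by the pattern of its vertex in $V_0$. Let $P$ be a homogeneous set of size $(k+1)t+k$. Renumber the $k$ colourings of the packing so that the common pattern is $\mathrm{id}$. Let $P'$ be a $t$-set spaced in $P$.

*Stage 2.* Let $S$ be a $k$-subset of $P'$, and let $0\le p\le n$. Apply the claim with $W=V_0$ to each of the $d$ diagonals that define a $p$-shift. This gives a set $U$ of at most $d$ vertices. The vertex of $V_1$ with list $S$ and parent set $U$ has a pattern $\tau_p^S$ that is a $p$-shift.

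Colour $S$ by the sequence $(\tau_0^S,\dots,\tau_n^S)$. There is a homogeneous set $Q\subseteq P'$ of size $(k+1)k+k$. Its colour is a shift system $(\tau_0,\dots,\tau_n)$.

*Stage 3.* The hypothesis of the claim now holds on $Q$ for $W=V_0$ with $\pi=\mathrm{id}$, and for $W=V_1$ with each $\pi=\tau_p$. Fix a $k$-set $S$ spaced in $Q$.

By assumption, at most $d$ chains for these patterns cover a rectangle $R\times C$ with $|R|+|C|>k$. Applying the claim to each chain gives a set $U$ of at most $d$ vertices, with $U\subseteq V_1$ in case (b). The vertex of $V_2$ with list $S$ and parent set $U$ has a pattern avoiding $R\times C$. This is impossible. ∎

## 3. Shift systems are blocking

For sets of rows $A$ and $B$, write $A<_\pi B$ if $\pi(a)<\pi(b)$ for all $a\in A$ and $b\in B$. An *$m$-crossing* of $(\sigma,\tau)$ consists of four sets $X_1,X_2,Y_1,Y_2$, each of $m$ rows, such that
$$X_1<_\sigma X_2<_\sigma Y_1<_\sigma Y_2
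\qquad\text{and}\qquad
Y_1<_\tau Y_2<_\tau X_1<_\tau X_2 .$$
Nothing is assumed about the orders inside the four sets.

**Lemma 4.** If $n\ge6h$ and $(\sigma,\tau)$ has an $h$-crossing, then $\{\sigma,\tau\}$ is blocking.

*Proof.* Put $X=X_1\cup X_2$, $Y=Y_1\cup Y_2$, $R=X\cup Y$ and $C=[d-3h+2]$. Then
$$|R|+|C|=d+h+2=k+1 .$$

For $r\in X$, let $a(r),b(r)\in[2h]$ be the ranks of $r$ within $X$ under $\sigma$ and $\tau$, respectively. For $r\in Y$, define them as ranks within $Y$. Both ranks lie in $[1,h]$ on $X_1\cup Y_1$, and both lie in $[h+1,2h]$ on $X_2\cup Y_2$. Hence
$$|a(r)-b(r)|\le h-1\qquad(r\in R).\tag{1}$$

Write $d=s+t$ with $s,t\ge3h-1$. Define
$$M_j=\{(x,\,a(x)+j-2h):x\in X\}\cup\{(y,\,a(y)+j-2h+(t-h+1)):y\in Y\}$$
for $j\in[s]$, and
$$M'_j=\{(y,\,b(y)+j-2h):y\in Y\}\cup\{(x,\,b(x)+j-2h+(s-h+1)):x\in X\}$$
for $j\in[t]$.

Since $t-h+1\ge2h$, the set $M_j$ places all of $X$ to the left of all of $Y$. Within each of $X$ and $Y$ it follows the order $\sigma$. So $M_j\cap(R\times C)$ is a $\sigma$-chain. In the same way, $M'_j\cap(R\times C)$ is a $\tau$-chain.

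In a row $x\in X$, the two families cover the column intervals
$$[\,a(x)-2h+1,\ a(x)-2h+s\,]\quad\text{and}\quad[\,b(x)-3h+s+2,\ b(x)-3h+d+1\,].$$
The first interval starts at or before column $1$. By (1), the second starts at most one column after the first ends. The second ends at or after column $d-3h+2$. So together they cover $C$.

The same calculation applies to rows of $Y$, with $(a,s)$ and $(b,t)$ exchanged. Thus $d$ chains cover $R\times C$. ∎

**Lemma 5.** Let $\tau$ be a $p$-shift and let $q=n-p$. If $p,q\ge h+2m$, then $(\mathrm{id},\tau)$ has an $m$-crossing, located as follows.

| Set | Definition | Rows lie in | Values of $\tau$ lie in |
|---|---|---|---|
| $X_1$ | $\tau^{-1}\big((p+h,\ p+h+m]\big)$ | $(0,\ h+m]$ | $(p+h,\ p+h+m]$ |
| $X_2$ | $(h+m,\ h+2m]$ | $(h+m,\ h+2m]$ | $(p+h+m,\ k]$ |
| $Y_1$ | $(q+h,\ q+h+m]$ | $(q+h,\ q+h+m]$ | $(0,\ h+m]$ |
| $Y_2$ | $\tau^{-1}\big((h+m,\ h+2m]\big)$ | $(q+h+m,\ k]$ | $(h+m,\ h+2m]$ |

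*Proof.* Recall that $k=p+q+h$. All four defining intervals lie in $[k]$, so each set has $m$ elements.

If $i\le q$ or $\tau(i)>p+h$, then $\tau(i)\le i-q$ is impossible, so $\tau(i)\ge i+p$. This gives the entries for $X_1$ and $X_2$.

If $i>q+h$ or $\tau(i)\le p$, then $\tau(i)\ge i+p$ is impossible, so $\tau(i)\le i-q$. This gives the entries for $Y_1$ and $Y_2$.

Since $h+2m\le\min\{p,q\}$, the last two columns of the table give the required orders. ∎

**Proposition 6.** Let $(\tau_0,\dots,\tau_n)$ be a shift system.

(i) If $n\ge6h$, then $\{\mathrm{id},\tau_0,\dots,\tau_n\}$ is blocking.

(ii) If $n\ge10h$, then $\{\tau_0,\dots,\tau_n\}$ is blocking.

(iii) If $h=1$ and $n\ge4$, then $\{\mathrm{id},\tau_0,\dots,\tau_n\}$ is blocking.

*Proof.* **(i)** Apply Lemma 5 with $p=\lfloor n/2\rfloor$ and $m=h$, and then apply Lemma 4.

**(ii)** We show that $\alpha=\tau_0$ is close enough to the identity to replace it. Let $p=\lfloor n/2\rfloor$ and $q=n-p$. Lemma 5 gives a $2h$-crossing of $(\mathrm{id},\tau_p)$ whose four sets lie, in order, in
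$$I_1=(0,3h],\quad I_2=(3h,5h],\quad I_3=(5h,q+3h],\quad I_4=(q+3h,k].$$

Since $\alpha$ is a $0$-shift, $\alpha(i)\ge i$ for all $i\le n$. So at most $h$ rows have $\alpha(i)<i$. As $\alpha$ is a permutation, for every $x$ we have
$$|\{i\le x:\alpha(i)>x\}|=|\{i>x:\alpha(i)\le x\}|\le h.\tag{2}$$

The intervals $I_1,I_2,I_3$ lie in $[n]$, so $\alpha$ can move a row out of one of them only upwards. It can move a row out of $I_4$ only downwards. By (2), at most $h$ rows of each $I_j$ are mapped outside $I_j$.

From each set of the crossing, keep $h$ rows that $\alpha$ maps into their own interval. These rows form an $h$-crossing of $(\alpha,\tau_p)$, and Lemma 4 applies.

**(iii)** Here $k=n+1$. Choose $p,q\ge2$ with $p+q=n$, and let $\tau=\tau_p$. The shift condition gives $\tau(q+1)\in\{1,k\}$.

Reversing both rows and columns sends a permutation $\pi$ to $i\mapsto k+1-\pi(k+1-i)$. This operation fixes $\mathrm{id}$, exchanges $j$-shifts with $(n-j)$-shifts, and preserves the blocking property. Applying it and exchanging $p$ with $q$ if necessary, we may assume $\tau(q+1)=k$.

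Now $\tau(i)\ge i+p$ for all $i\le q+1$. Downward induction gives $\tau(i)=i+p$ for these $i$, so the other rows have values at most $p$. Since $3\le q+1<k-1$,
$$\tau(z)<\tau(1)<\tau(3)\qquad\text{for both }z\in\{k-1,k\}.$$

Let $\rho=\tau_{n-1}$. The shift condition gives $\rho(1)\ge k-1$, and $\rho(i)\le i-1$ for $i\ge3$. Hence $\rho(i)<\rho(1)$ for all $i\ge3$, and $\rho(3)\le2$. So some $z\in\{k-1,k\}$ satisfies
$$\rho(3)<\rho(z)<\rho(1).$$

Thus $\mathrm{id}$, $\tau$ and $\rho$ order the rows $1,3,z$ in all three cyclic rotations. For $j\in[d]$, take the set
$$\{(1,j),\ (3,j+1),\ (z,j+2)\},$$
with columns reduced modulo $d$ into $[d]$. It is an $\mathrm{id}$-chain for $j\le d-2$, a $\tau$-chain for $j=d-1$, and a $\rho$-chain for $j=d$. These $d$ chains cover $\{1,3,z\}\times[d]$, and $3+d>k$. ∎

Propositions 3 and 6 already answer Questions A and B. The next section supplies the girth and the other three parameters.

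## 4. Large girth and fractional packings

We use Erdős's deletion method [6] in the manner of the sparse incomparability lemma of Nešetřil and Rödl [10], arranged to preserve degeneracy (compare [7]).

**Lemma 7.** Suppose a layered graph $F$ is neither $k$-packable nor $d$-choosable. Then for every $g$ there is a layered graph $G$ of girth at least $g$ with the same two properties. If $F$ has no edges between $V_0$ and $V_2$, neither does $G$.

*Proof.* List the vertices of $F$ as $v_1,\dots,v_m$, layer by layer. Let $J_i$ be the set of indices of the parents of $v_i$. Define recursively
$$\gamma_i=\prod_{j\in J_i}\delta_j,\qquad\delta_i=\frac{\gamma_i}{4\,k!},$$
where an empty product is $1$. Put $\gamma=\min_i\gamma_i$ and fix an integer $B\ge32/\gamma$.

For a large integer $T$, take disjoint sets $W_i$ of sizes $N_i=B^iT$, and put $W_i$ in the layer of $v_i$. For each $x\in W_i$ and each $j\in J_i$, independently choose one uniformly random parent of $x$ in $W_j$. The resulting graph is layered, and it joins two layers only if $F$ does. We show that two properties hold with probability tending to $1$ as $T\to\infty$.

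**(P1)** For every $i$ and all sets $A_j\subseteq W_j$ with $|A_j|\ge\delta_jN_j$ for $j\in J_i$, at least $\gamma_iN_i/2$ vertices of $W_i$ have all their parents in these sets.

For fixed sets, the number of such vertices is binomial with mean at least $\gamma_iN_i$. By Chernoff's bound, it is too small with probability at most $e^{-\gamma N_i/8}$. The number of choices of the sets is at most
$$2^{N_1+\dots+N_{i-1}}\le2^{2N_i/B}\le e^{\gamma N_i/16}.$$
A union bound proves (P1).

**(P2)** There are at most $\gamma T/4$ cycles of length less than $g$.

Any $\ell$ specified edges are all present with probability at most $T^{-\ell}$, and there are at most $2B^mT$ vertices. So the expected number of these cycles is at most $\sum_{\ell<g}(2B^m)^\ell$, which does not depend on $T$. Markov's inequality proves (P2).

Fix an outcome with both properties. Delete one vertex from each cycle of length less than $g$ to obtain $G$.

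Let $L$ be a $k$-list assignment of $F$ with no packing. Give each remaining vertex of $W_i$ the list $L(v_i)$, and suppose $G$ has a packing. We construct sets $A_i\subseteq W_i\cap V(G)$ such that:

* $|A_i|\ge\delta_iN_i$;
* all vertices of $A_i$ have the same word $w_i$;
* every vertex of $A_i$ has a parent in $A_j$ for each $j\in J_i$.

Given the earlier sets, (P1) and (P2) leave at least $\gamma_iN_i/4$ vertices of $W_i\cap V(G)$ satisfying the third condition. They use at most $k!$ words, so at least $\delta_iN_i$ of them share a word. This defines $A_i$.

By the third condition, $w_i$ and $w_j$ differ in every coordinate whenever $v_iv_j\in E(F)$. So the words $w_i$ form an $L$-packing of $F$, a contradiction.

Finally, repeat the argument with an uncolourable $d$-list assignment of $F$, using single colours in place of words. Since $d\le k!$, it shows that $G$ is not $d$-choosable. ∎

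**Lemma 8.** A layered graph of girth at least $5$ has $\chi^\bullet_c\le d+1$.

*Proof.* Take lists of size $d+1$ and a matching of forbidden pairs on each edge. Enlarge each matching to a perfect matching. Colour the graph layer by layer. Each vertex uses its own independent randomness to choose uniformly among the colours not forbidden by its parents. At least one colour is available.

We show by induction on the layer that the colour of each vertex $v$ is uniform on $L(v)$. A parent $u$ of $v$ lies in $V_0\cup V_1$, so its colour depends only on the randomness at $u$ and at the parents of $u$. For distinct parents of $v$, these sets of vertices are disjoint, because there are no triangles or $4$-cycles.

The colours of the parents of $v$ are therefore independent, and they are uniform by induction. The matchings are perfect, so the colours they forbid are independent uniform elements of $L(v)$. The distribution of the colour of $v$ is then invariant under all permutations of $L(v)$, and hence is uniform. ∎

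## 5. Proofs of the theorems

For Theorem 1, let $h=\max\{1,\lfloor n/6\rfloor\}$. The hypothesis of Proposition 3(a) holds by Proposition 6(i) when $n\ge6$, and by Proposition 6(iii) when $n\in\{4,5\}$.

For Theorem 2, let $h=\lfloor n/10\rfloor$. The hypothesis of Proposition 3(b) holds by Proposition 6(ii).

In both cases, Proposition 3 and Lemma 7 give a layered graph $G$ of girth at least $\max\{g,5\}$ that is neither $(n+h)$-packable nor $(n-1)$-choosable. In the second case $G$ is bipartite. Thus $\chi^\star_\ell(G)\ge n+h+1$, while Lemma 8 gives
$$n\le\chi_\ell(G)\le\chi^\bullet_c(G)\le n .$$
The parameters $\chi_c(G)$ and $\chi^\bullet_\ell(G)$ lie between these two, so they also equal $n$. ∎

The constants $7/6$ and $11/10$ are not claimed to be optimal. For $d\ge3$, the largest list packing number of a $d$-degenerate graph is now known to lie above $\tfrac76(d+1)$ and at most $2d$. Its leading constant remains undetermined.

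## References

1. N. Alon, M. R. Fellows and D. R. Hare, Vertex transversals that dominate, *J. Graph Theory* 21 (1996), 21–31.
2. J. Barát, S. Cambie, G. Hahn, D. Mattiolo, A. Onderko, I. Schiermeyer and Zs. Tuza, Open problems of the 32nd Workshop on Cycles and Colourings, arXiv:2411.10046.
3. S. Cambie, W. Cames van Batenburg, E. Davies and R. J. Kang, Packing list-colorings, *Random Structures Algorithms* 64 (2024), 62–93; arXiv:2110.05230.
4. S. Cambie, W. Cames van Batenburg, E. Davies and R. J. Kang, List packing number of bounded degree graphs, *Combin. Probab. Comput.* 33 (2024), 807–828; arXiv:2303.01246.
5. S. Cambie, W. Cames van Batenburg and X. Zhu, List packing for graphs with small arboricity, arXiv:2611.24832.
6. P. Erdős, Graph theory and probability, *Canad. J. Math.* 11 (1959), 34–38.
7. A. V. Kostochka and J. Nešetřil, Properties of Descartes' construction of triangle-free graphs with high chromatic number, *Combin. Probab. Comput.* 8 (1999), 467–472.
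8. D. Král' and J. Sgall, Coloring graphs from lists with bounded size of their union, *J. Graph Theory* 49 (2005), 177–186.
9. J. Ma, R. Xu and X. Zhu, On two problems of defective choosability of graphs, arXiv preprint, June 2023.
10. J. Nešetřil and V. Rödl, Chromatically optimal rigid graphs, *J. Combin. Theory Ser. B* 46 (1989), 133–141.
11. A. C.-C. Yao, Should tables be sorted?, *J. ACM* 28 (1981), 615–628.
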